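# Stable Bright Solitary Waves on a Torus at High Frequency: A Curvature Criterion for the Nonlinear Schrödinger Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study narrow solitary waves of the focusing cubic Schrödinger equation on the surface of a torus. Earlier computations led to the conclusion that all branches are unstable at high frequency. We prove that this is not so. On every ring torus and at every sufficiently high frequency, exactly one positive standing wave is stable, up to rotations: the one localized on the outer equator. On thin tori this branch has a window of instability, whose upper end we determine asymptotically. Both results come from a criterion valid on closed surfaces in general. A wave at a nondegenerate maximum of the Gaussian curvature $K$ is stable if $-\Delta K>\kappa K^2$ and unstable under the reverse inequality. The constant $\kappa$ is universal, and we show analytically that $0<\kappa<4/9$.

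## I. Introduction

Attractive Bose–Einstein condensates in shaped traps offer a way to study how geometry acts on nonlinear waves, and confinement to the surface of a torus has been proposed [2]. In the plane, the cubic nonlinear Schrödinger (NLS) equation is critical. Its Townes solitons all carry the same power, and they are unstable to collapse. Curvature breaks the scale invariance behind this degeneracy and can tip the balance either way.

D'Ambroise, Kevrekidis and Schmelcher [1] computed solitary waves on the torus. They found waves localized in both angles on its inner and outer sides (Types I-in and I-out), waves wrapping around it (Type II), and stripes (Type III). Only Type II-out waves near the small-amplitude limit were found to be stable. They concluded that every branch is unstable at high enough frequency.

On the rigorous side, single-peak solutions on manifolds are known to concentrate at critical points of the curvature [3,4]. Fourth-order energy expansions have been obtained for related Yamabe-type equations [5]. These works do not address stability. For flat critical NLS models with inhomogeneous coefficients, narrow waves are known to be governed by higher-order terms in the power [6–8]. On the hyperbolic plane, cubic ground states are unstable [9], while a recent study of higher-dimensional hyperbolic spaces leaves the sign of the critical high-frequency power slope undetermined [10].

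The closest work is that of Borthwick, Donninger, Lenzmann and Marzuola [11]. They construct narrow radial waves on rotationally symmetric noncompact manifolds and analyze radial perturbations. In the critical case they evaluate the slope condition numerically, finding evidence that geometry usually destabilizes the wave but need not always do so.

Here we prove a stability criterion for arbitrary perturbations on closed surfaces, with no symmetry required, and we bound its constant without numerical input. On the torus it shows that Type I-out waves are orbitally stable at high frequency for every aspect ratio. All other positive waves are then unstable. This overturns the high-frequency conclusion of [1]. For thin tori we also show that the Type I-out branch does have an unstable range, and we locate the point where that range ends.

Section II sets up the model and a stability test. Section III states and proves the results. Section IV discusses their scope.

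## II. Model and Theoretical Setup

### A. The equation

Let $M$ be a smooth closed connected surface with Gaussian curvature $K$. Let $G$ be a compact connected group of isometries of $M$, possibly trivial. We consider

$$i\psi_t=-\tfrac12\Delta\psi-|\psi|^2\psi. \tag{1}$$

This equation is locally well posed in $H^1(M)$, with existence time controlled by the $H^1$ norm [12]. It conserves

$$P=\int_M|\psi|^2\,dS,\qquad E=\tfrac12\int_M(|\nabla\psi|^2-|\psi|^4)\,dS,$$

where $dS$ is the Riemannian area element. The main example is the ring torus, with metric $r^2d\theta^2+(R+r\cos\theta)^2d\phi^2$ and aspect ratio $\alpha=r/R\in(0,1)$. There $G$ is the group of rotations in $\phi$.

We look for standing waves $\psi=e^{-i\mu t}u$ with $u>0$ and $\mu<0$. Setting $\epsilon=(2|\mu|)^{-1/2}$ and $u=|\mu|^{1/2}v$ gives

$$\mathcal N(v):=-\epsilon^2\Delta v+v-v^3=0. \tag{2}$$

We use the scaled products and norms

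$$\langle f,g\rangle=\epsilon^{-2}\!\int_M fg\,dS,\qquad |f|_\epsilon^2=\langle f,f\rangle,\qquad \|f\|^2=|f|_\epsilon^2+\int_M|\nabla f|^2dS .$$

In these norms the Sobolev inequalities are uniform in small $\epsilon$. Solutions of (2) are the critical points of $J(v)=\frac12\|v\|^2-\frac14\langle v^2,v^2\rangle$, and $P=\frac12|v|_\epsilon^2$.

Linearizing (1) about $v$, with perturbation $a+ib$, gives

$$\nu a=|\mu|L_-b,\qquad \nu b=-|\mu|L_+a, \tag{3}$$

where $L_+=-\epsilon^2\Delta+1-3v^2$ and $L_-=-\epsilon^2\Delta+1-v^2$. The wave is *spectrally stable* if no eigenvalue has $\operatorname{Re}\nu>0$. It is *orbitally stable* if data sufficiently $H^1$-close to the orbit $\{e^{i\gamma}u\circ g:\gamma\in\mathbb R,\ g\in G\}$ give global solutions that stay in any prescribed $H^1$-neighborhood of that orbit.

### B. The planar soliton

Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^3$ on $\mathbb R^2$. Write $\rho=|y|$, and let $(\cdot,\cdot)$ be the planar $L^2$ product. Put

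$$L=-\Delta+1-3Q^2,\qquad L_0=-\Delta+1-Q^2,\qquad \Lambda Q=Q+\rho Q'.$$

We use the following standard facts [13–16].

* Every positive solution that tends to zero at infinity is a translate of $Q$. Also $Q'<0$ for $\rho>0$, $Q\le Ce^{-\rho}$, and $Q'/Q\to-1$.
* $L$ has one negative eigenvalue, and its kernel is spanned by $\partial_1Q,\partial_2Q$. It is invertible on Schwartz functions orthogonal to this kernel. Also $L_0\ge0$, with kernel $\mathbb RQ$.
* $LQ=-2Q^3$, $L\Lambda Q=-2Q$, $L_0(y_iQ)=-2\partial_iQ$ and $L_0(\rho^2Q)=-4\Lambda Q$.
* The form of $L$ is positive definite on $\{Q^3,\partial_1Q,\partial_2Q\}^\perp$ and on $\{Q,y_1Q,y_2Q,\rho^2Q\}^\perp$.
* $(Q,Q)\int f^4\le2\int f^2\int|\nabla f|^2$ for all $f\in H^1(\mathbb R^2)$.

Define the moments

$$A_k=\int\rho^kQ^2dy,\qquad B_k=\int\rho^kQ^4dy,\qquad D_k=\int\rho^kQ'^2dy.$$

The Townes power for (1) is $P_c=A_0/2$. The constant in our criterion is

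$$\kappa=\frac{16X}{3D_4}-\frac23,\qquad X=\big(L^{-1}(\rho Q'),\rho Q'\big). \tag{4}$$

### C. A stability test

For a positive solution $v$, the operator $L_-$ is nonnegative with kernel $\mathbb Rv$. Let $\Pi$ be the orthogonal projection onto $v^\perp$. Let $\lambda_1\le\lambda_2\le\cdots$ be the min–max values of

$$\frac{\langle L_+a,a\rangle}{\langle L_-^{-1}a,a\rangle},\qquad a\perp v. \tag{5}$$

Let $n$ be the Morse index of $L_+$, and let $k$ be its index on $v^\perp$, so that $k\ge n-1$. The next lemma is a form of the classical theory of [17,18].

**Lemma 1.**

(i) The nonzero eigenvalues of (3) are $\pm|\mu|\sqrt{-\lambda_j}$ with $\lambda_j\neq0$. In particular there are exactly $k$ real pairs. If $k\ge1$, the wave is orbitally unstable.

(ii) Suppose $v$ lies on a smooth branch, and put $\delta=-\epsilon\,dP/d\epsilon$. Then $k=n-1$ if $\delta>0$, and $k=n$ if $\delta<0$.

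(iii) If $n=1$, $\delta>0$ and $\ker L_+$ is the tangent space to the $G$-orbit of $v$, the wave is orbitally stable.

*Proof.* (i) For $\nu\ne0$, system (3) is equivalent to $a\perp v$ and $\Pi L_+a=\lambda L_-^{-1}a$, with $\lambda=-\nu^2/\mu^2$. This is the self-adjoint eigenvalue problem for (5).

For nonlinear instability we use Grenier's method [19]. Writing $\psi=e^{-i\mu t}(u+w)$ turns (1) into $w_t=\mathcal Aw+\mathcal B(w)$ on the algebra $H^2$. Here $\mathcal B$ consists of quadratic and cubic terms, $\mathcal A$ has compact resolvent, and $\|e^{t\mathcal A}\|_{H^2\to H^2}\le e^{C_0|t|}$.

Let $\nu$ be the largest positive eigenvalue, with eigenfunction $w_1$. Since $j\nu-\mathcal A$ is invertible for $j\ge2$, we can determine $w^N=\sum_{j\le N}e^{j\nu t}w_j$ recursively so that it solves the equation up to $O(e^{(N+1)\nu t})$. Choose $N\ge2$ with $N\nu>C_0$. For large $T$, Duhamel's formula from $-\infty$ is then a contraction on the set $\sup_{t\le-T}e^{-N\nu t}\|w-w^N\|_{H^2}\le1$.

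This gives a nonconstant solution tending to $0$ as $t\to-\infty$. The orbit of $u$ is compact and consists of equilibria in the rotating frame, so this solution is at positive distance from it at time $-T$. Instability follows.

(ii) Set $\zeta=v-\epsilon\,dv/d\epsilon$. Differentiating (2) and $P$ gives

$$L_+\zeta=-2v,\qquad\langle\zeta,v\rangle=\delta. \tag{6}$$

Thus $H^1=\mathbb R\zeta\oplus v^\perp$ is an $L_+$-orthogonal splitting, with $\langle L_+\zeta,\zeta\rangle=-2\delta$.

(iii) The Hessian at $u$ of the conserved quantity $E+|\mu|P+C(P-P(u))^2$ is proportional to

$$\langle L_+a,a\rangle+C'\langle v,a\rangle^2+\langle L_-b,b\rangle,$$

where $C'$ is a positive multiple of $C$. By the splitting in (ii), for large $C$ this form is nonnegative with kernel $\ker L_+\times\mathbb Rv$. That kernel is the tangent space to the orbit. The form is a compact perturbation of the squared $H^1$ norm, so it is coercive in the normal directions. The conserved quantity therefore controls the squared distance to the orbit nearby, which gives global existence and stability. ∎

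## III. Analytical Results

Call a critical orbit $Gp$ of $K$ *nondegenerate* if the kernel of the Hessian of $K$ at $p$ is the tangent space to $Gp$. Denote the eigenvalues of that Hessian by $h_1,h_2$, and put

$$\Gamma=-(\Delta K+\kappa K^2)(p).$$

**Theorem 1 (curvature criterion).** Let $Gp$ be a nondegenerate critical orbit. For all sufficiently large $|\mu|$ there is a smooth branch of positive waves concentrating at $p$ with profile $Q$. It has the following properties.

(a) The power satisfies
$$P=P_c-\frac{D_4\,\Gamma}{384\,\mu^2}+O(|\mu|^{-3}),$$
and this expansion may be differentiated.

(b) Suppose $\Gamma\ne0$. The number of real eigenvalue pairs equals the number of positive entries among $h_1,h_2,-\Gamma$. The wave is orbitally stable if this number is zero, and orbitally unstable otherwise.

(c) Put $\nu_j^2=-\mu^2\lambda_j$. As $\mu\to-\infty$, the numbers $\nu_1^2,\nu_2^2,\nu_3^2$ converge, up to order, to
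$$\frac{D_2h_1}{8A_0},\qquad\frac{D_2h_2}{8A_0},\qquad-\frac{D_4\Gamma}{12A_2}.$$
For $j\ge4$ one has $\nu_j^2\le-c\mu^2$ with $c>0$.

(d) Suppose all critical orbits of $K$ are nondegenerate. Then, for large $|\mu|$, every positive wave that is spectrally stable or has $P\le\frac32P_c$ lies on one of these branches, up to $G$.

**Theorem 2.** $0<\kappa<4/9$.

On the torus, $K=\cos\theta/[r(R+r\cos\theta)]$. Its critical orbits are the outer ($+$) and inner ($-$) equators, and both are nondegenerate. The nonzero Hessian eigenvalue and the coefficient $\Gamma$ are

$$h_\pm=\mp\frac{R}{r^3(R\pm r)^2},\qquad\Gamma_\pm=\frac{\pm R-\kappa r}{r^3(R\pm r)^2}.$$

Theorem 2 gives $\Gamma_+>0>\Gamma_-$ for all $r<R$. Theorem 1 and Lemma 1 then yield our main conclusion.

**Theorem 3 (the torus).** For every $0<r<R$ there is $\mu_0<0$ such that the following hold for $\mu<\mu_0$.

(a) Up to rotation there are exactly two positive waves with $P\le\frac32P_c$, one on each equator. The outer one has $P<P_c$ and the inner one has $P>P_c$.

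(b) The outer wave is spectrally and orbitally stable.

(c) The inner wave has exactly two real eigenvalue pairs.

(d) Every positive wave other than a rotation of the outer one is spectrally and orbitally unstable.

For thin tori we can locate the onset of stability. Let $\ell=2\pi r\sqrt{2|\mu|}$ be the length of a meridian in units of the soliton width.

**Theorem 4 (thin tori).** There are universal constants $\ell_0,\alpha_0>0$ such that, for $\alpha<\alpha_0$, the outer branch extends smoothly to all $\ell\ge\ell_0$ and changes stability exactly once in that range. It is unstable, with one real pair, for $\ell_0\le\ell<\ell_*$, and orbitally stable for $\ell>\ell_*$. As $\alpha\to0$,

$$\ell_*=\log\frac1\alpha+\frac{11}2\log\log\frac1\alpha+O(1).$$

We prove Theorem 2 in part A, Theorem 1 in parts B–F, and Theorem 4 in part G.

### A. Bounds on the universal constant

**Moments.** Multiply $\Delta Q=Q-Q^3$ by $\rho^kQ$ and by $\rho^{k+1}Q'$, and integrate. This gives

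$$D_k+A_k-B_k=\tfrac{k^2}2A_{k-2},\qquad 2A_k-B_k=\tfrac{2k}{k+2}D_k, \tag{7}$$

where the first right-hand side is zero for $k=0$. Hence $D_0=A_0$, $B_0=2A_0$, and

$$D_2=A_0+\tfrac12A_2,\qquad A_2=\tfrac23(A_0+B_2),\qquad D_4=\tfrac{24}5A_2+\tfrac3{10}B_4. \tag{8}$$

Inserting $e^{-\rho^2/2}$ in the Gagliardo–Nirenberg inequality gives $A_0\le4\pi$. Let $m(\rho)=\int_{|y|<\rho}Q^2dy$. Since $Q$ decreases, $\pi\rho^2Q^2\le m(\rho)<4\pi$. Therefore

$$B_4<4A_2,\qquad B_2\le\frac1\pi\int m\,dm=\frac{A_0^2}{2\pi}\le2A_0.$$

With (8) this yields

$$B_2\le A_2,\qquad\tfrac{24}5A_2<D_4<6A_2. \tag{9}$$

Put $Y=L^{-1}\Lambda Q$. We have $\rho Q'=\Lambda Q-Q$, $L^{-1}Q=-\frac12\Lambda Q$ and $(Q,\Lambda Q)=0$. Also $(\Lambda Q,\Lambda Q)=D_2-A_0=A_2/2$. Thus

$$X=(Y,\Lambda Q)+\tfrac12A_2. \tag{10}$$

**A positive supersolution.** Let $\omega=-\rho Q'/Q$ and $\sigma=\rho Q^2\omega'$. The equation for $Q$ gives

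$$\sigma=\rho^2(Q'^2-Q^2+Q^4),\qquad\sigma'=2\rho Q^4(1-\omega-Q^{-2}).$$

The quantity $Q'^2-Q^2+\frac12Q^4$ decreases to zero, so $\sigma\ge\frac12\rho^2Q^4>0$ for $\rho>0$.

We claim that $\sigma\le2Q^2\omega$. Put $z=\omega/\rho^2$ and $w=\sigma-2Q^2\omega$. Then

$$w=\rho^3Q^2z',\qquad w'=2\rho Q^2\omega\,(z-Q^2),\qquad w(0)=w(\infty)=0.$$

On a maximal interval where $w>0$, the function $z-Q^2$ is increasing. So $w'$, once positive, stays positive, and $w$ cannot return to zero. This proves the claim.

Now define

$$\mathcal Tf=-\Big(\frac{f'}{\rho Q^4}\Big)'-\frac{2f}{\rho Q^2}.$$

The formula for $\sigma'$ and the claim give

$$\mathcal T\sigma=2(Q^{-2})'=\frac{4\omega}{\rho Q^2}\ge\frac{2\sigma}{\rho Q^4}. \tag{11}$$

**The estimate for $X$.** Let $\tau(\rho)=\int_0^\rho Q^3Y\,t\,dt$. Since $(Q^3,Y)=-\frac12(Q,\Lambda Q)=0$, we have $\tau(\infty)=0$. Consequently $\tau=O(\rho^2)$ at zero and $\tau=o(\rho Q^3)$ at infinity.

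Multiply $LY=\Lambda Q$ by $\rho Q$ and integrate, using $\rho Q\Lambda Q=\frac12(\rho^2Q^2)'$. The result is

$$\rho Q^2(Y/Q)'=-2\tau-\tfrac12\rho^2Q^2. \tag{12}$$

Since $Y/Q=\tau'/(\rho Q^4)$, this says that $\mathcal T\tau=\rho/2$. An integration by parts with (12) also gives

$$(Y,\Lambda Q)=\tfrac14A_2+2\pi I,\qquad I=\int_0^\infty\rho\tau\,d\rho. \tag{13}$$

By Picone's identity and (11),

$$\frac I2=\int\tau\,\mathcal T\tau\,d\rho=\int\frac{\sigma^2}{\rho Q^4}\Big[\Big(\frac\tau\sigma\Big)'\Big]^2d\rho+\int\frac{\mathcal T\sigma}{\sigma}\tau^2d\rho\ \ge\ 2\int\frac{\tau^2}{\rho Q^4}\,d\rho.$$

The boundary term here is $\tau Y/Q-2\tau^2(1-\omega-Q^{-2})/\sigma$. It vanishes at both ends by the bounds on $\tau$ and $\sigma$.

Thus $I\ge0$, and the Cauchy–Schwarz inequality gives

$$I^2\le\int\frac{\tau^2}{\rho Q^4}\,d\rho\int\rho^3Q^4d\rho\le\frac I4\cdot\frac{B_2}{2\pi}.$$

So $0\le2\pi I\le B_2/4$. Together with (9), (10) and (13), this gives

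$$\tfrac34A_2\le X\le\tfrac34A_2+\tfrac14B_2\le A_2.$$

By (9), $\frac18<X/D_4<\frac5{24}$. Substitution in (4) proves Theorem 2. ∎

### B. Construction of the waves

We use the Lyapunov–Schmidt method [4,20], in a form that allows repeated differentiation. The constants in parts B and C depend only on a lower bound for the injectivity radius and on bounds for the derivatives of the metric. If the metric depends smoothly on a parameter, the estimates cover derivatives in that parameter too.

For $\xi\in M$, identify $T_\xi M$ with $\mathbb R^2$ using a local orthonormal frame. Let $\partial_{\xi_i}$ be differentiation along that frame. Fix a radial cutoff $\chi$ that equals one near zero and is supported within the injectivity radius. For a Schwartz function $f$, put

$$[f](\exp_\xi x)=\chi(x)f(x/\epsilon),$$

extended by zero. We write $w\to f$ if $\|w-[f]\|\to0$.

Let $Z_i=-\epsilon\partial_{\xi_i}[Q]$ and $\mathcal Z=\operatorname{span}(Z_1,Z_2)$. The first variation of distance gives $Z_i=[\partial_iQ]+O(\epsilon^N)$ for every $N$.

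**Lemma 2.** Suppose the form of $L$ is positive definite on $\{f_1,\dots,f_m\}^\perp$, where the $f_j$ are Schwartz functions. If $\epsilon$, $\|v-[Q]\|$ and $|g_j-[f_j]|_\epsilon$ are small enough, then
$$\langle L_+w,w\rangle\ge c\|w\|^2\qquad\text{for }w\perp g_1,\dots,g_m,$$
with a uniform $c>0$. The same holds with $L_0,L_-$ in place of $L,L_+$.

*Proof.* Otherwise there is a sequence along which these small quantities tend to zero, $\|w_n\|=1$, and $\limsup\langle L_+w_n,w_n\rangle\le0$. After rescaling around $\xi_n$, a subsequence converges locally weakly to some $w$ with $\|w\|_{H^1}\le1$ and $w\perp f_j$. Local compactness and the decay of $Q$ give $\langle v_n^2w_n,w_n\rangle\to\int Q^2w^2$. Hence $3\int Q^2w^2\ge1$. So $w\ne0$ and $(Lw,w)\le0$, a contradiction. The proof for $L_-$ is the same. ∎

Let $q$ be the projection of $[Q]$ onto $\mathcal Z^\perp$. As $v\to Q$, we have $|L_+q+2[Q^3]|_\epsilon\to0$ and $\langle L_+q,q\rangle\to-2B_0$. By Lemma 2, the form of $L_+$ is coercive on $\{L_+q,Z_1,Z_2\}^\perp$. Therefore

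$$L_+\text{ is uniformly nondegenerate on }\mathcal Z^\perp,\text{ with index one.} \tag{14}$$

Consider the following system for $(V,c_1,c_2)$:

$$\mathcal N(V)=c_1Z_1+c_2Z_2,\qquad V-[Q]\perp\mathcal Z. \tag{15}$$

At $([Q],0,0)$ its error is $O(\epsilon^2)$. By (14), its linearization from $H^1\times\mathbb R^2$ to $H^{-1}\times\mathbb R^2$ has a uniformly bounded inverse. The contraction principle gives a solution $V=V_{\epsilon,\xi}$, unique in a ball of fixed radius. It is smooth in $(\epsilon,\xi)$, independent of the frame, and equivariant under isometries. Repeated differentiation of (15) bounds each derivative of $V$ by a power of $1/\epsilon$.

In rescaled normal coordinates, $\epsilon^2\Delta$ has an expansion $\Delta_y+\sum_{j\ge2}\epsilon^j\mathcal D_j$. The operators $\mathcal D_j$ have polynomial coefficients. We solve (15) in powers of $\epsilon$. At order $j$, the equations prescribe $Lq_j-\sum_ic_{ij}\partial_iQ$ and $(q_j,\partial_iQ)$ in terms of lower orders. They therefore determine a unique Schwartz function $q_j$ and numbers $c_{ij}$, all smooth in $\xi$. Applying the uniform inverse bound to truncated sums gives

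$$V\sim[Q]+\sum_{j\ge2}\epsilon^j[q_j] \tag{16}$$

in the norm $\|\cdot\|$, to all orders. The formal problem is invariant under $(\epsilon,y)\mapsto(-\epsilon,-y)$, so $q_j(-y)=(-1)^jq_j(y)$.

The expansion (16) may be differentiated term by term. To see this, take a remainder $\mathcal R=O(\epsilon^N)$. Its second derivatives are $O(\epsilon^{-m})$, with $m$ independent of $N$. Taylor's formula with step $\epsilon^{N/2}$ bounds its first derivatives by $O(\epsilon^{N/2-m})$. Since $N$ is arbitrary, the first derivatives have the termwise expansion, and the argument can be repeated. In particular,

$$T_i:=-\epsilon\partial_{\xi_i}V\to\partial_iQ,\qquad V-\epsilon\partial_\epsilon V\to\Lambda Q. \tag{17}$$

### C. The reduced action

Put $F(\epsilon,\xi)=J(V_{\epsilon,\xi})$. By (16) and parity, $F$ has an expansion in even powers of $\epsilon$ that can be differentiated term by term. So $F$ is smooth in $(\epsilon^2,\xi)$ up to $\epsilon=0$.

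**Lemma 3.**

$$F=P_c-\frac{D_2}8K(\xi)\,\epsilon^2-\frac{D_4}{96}(\Delta K+\kappa K^2)(\xi)\,\epsilon^4+O(\epsilon^6). \tag{18}$$

*Proof.* Write $dS=\Theta(x)\,dx$ in normal coordinates at $\xi$. Along each ray, the Jacobi equation $(t\Theta)''+Kt\Theta=0$ gives

$$\Theta=1-\frac K6t^2-\frac{K'}{12}t^3+\Big(\frac{K^2}{120}-\frac{K''}{40}\Big)t^4+O(t^5).$$

Here $K,K',K''$ are evaluated at $\xi$, and the primes are derivatives along the ray. The angular means of $K'$ and $K''$ are $0$ and $\Delta K/2$.

By (7), the density $e=\frac12Q'^2+\frac12Q^2-\frac14Q^4$ satisfies $\int\rho^ke\,dy=\frac{k+1}{k+2}D_k$. Since $[Q]$ is radial,

$$J([Q])=P_c-\frac{D_2K}8\epsilon^2+D_4\Big(\frac{K^2}{144}-\frac{\Delta K}{96}\Big)\epsilon^4+O(\epsilon^5).$$

Moreover $\mathcal N([Q])=\frac13\epsilon^2K[\rho Q']+O(\epsilon^3)$, so $q_2=-\frac13KL^{-1}(\rho Q')$. Expanding $J$ about $[Q]$ gives

$$F-J([Q])=\epsilon^4\Big\{\tfrac K3(\rho Q',q_2)+\tfrac12(Lq_2,q_2)\Big\}+O(\epsilon^5)=-\frac{K^2X}{18}\epsilon^4+O(\epsilon^5).$$

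Adding these formulas and using (4) and parity proves (18). ∎

We have $-\epsilon\partial_{\xi_i}F=\sum_jc_j\langle Z_j,T_i\rangle$, and the matrix $\langle Z_j,T_i\rangle$ tends to $\frac12A_0$ times the identity. Hence $v=V_{\epsilon,\xi}$ solves (2) exactly when $\xi$ is a critical point of $F(\epsilon,\cdot)$.

Such a solution is positive. Its negative part is bounded by $|v-[Q]|$, so it is small in the scaled $L^4$ norm. Testing (2) with it and using the Sobolev inequality shows that it vanishes. The strong maximum principle then gives $v>0$.

At a critical point, differentiating (15) and $F$ gives

$$L_+T_i\in\mathcal Z,\qquad\langle L_+T_i,T_j\rangle=\epsilon^2\partial_{\xi_i}\partial_{\xi_j}F. \tag{19}$$

Thus $H^1=\mathcal Z^\perp\oplus\operatorname{span}(T_1,T_2)$ is an $L_+$-orthogonal splitting. By (14),

$$n=1+\operatorname{index}\nabla_\xi^2F,\qquad\ker L_+=\Big\{\sum t_iT_i:\ t\in\ker\nabla_\xi^2F\Big\}. \tag{20}$$

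Finally, let $j(\epsilon)=J(v)$ along any smooth branch. Then $j=\frac14\langle v^2,v^2\rangle$, and only the explicit dependence of $J$ on $\epsilon$ contributes to $j'$. It follows that

$$P=j-\tfrac12\epsilon j'. \tag{21}$$

### D. Existence and stability

The function $\widehat F=(F-P_c)/\epsilon^2$ is $G$-invariant and smooth in $(\epsilon^2,\xi)$. At $\epsilon=0$ it equals $-D_2K/8$.

Apply the implicit function theorem on a small geodesic slice through $p$ normal to $Gp$. It gives a unique critical point $\xi(\epsilon)=p+O(\epsilon^2)$ of the restriction of $\widehat F$, smooth in $\epsilon^2$. By invariance, $\xi(\epsilon)$ is critical on $M$, and its orbit contains all the critical points near $Gp$.

The kernel of the Hessian at $\xi(\epsilon)$ contains the tangent space to $G\xi(\epsilon)$, whose dimension is at least $\dim Gp$. By continuity, that kernel has dimension at most $\dim Gp$. The two spaces therefore agree. By (20) and equivariance, $\ker L_+$ is the tangent space to the $G$-orbit of $v$, and

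$$n=1+\#\{i:h_i>0\}.$$

Since $\nabla K(p)=0$, Lemma 3 gives

$$j=P_c-\frac{D_2K(p)}8\epsilon^2+\frac{D_4\Gamma}{96}\epsilon^4+O(\epsilon^6),$$

and $j$ is smooth in $\epsilon^2$. The term of order $\epsilon^2$ cancels in (21), leaving

$$P=P_c-\frac{D_4\Gamma}{96}\epsilon^4+O(\epsilon^6),\qquad\delta=\frac{D_4\Gamma}{24}\epsilon^4+O(\epsilon^6). \tag{22}$$

As $\epsilon^4=1/(4\mu^2)$, this proves Theorem 1(a). Part (b) follows from Lemma 1. ∎

### E. The low-lying eigenvalues

Choose the frame to diagonalize the Hessian of $K$ at $p$. Put $a_0=\Pi\zeta$ and $a_i=\Pi T_i$ for $i=1,2$. By (17) and $\xi'(\epsilon)=O(\epsilon)$, we have $\zeta\to\Lambda Q$. Hence $a_0\to\Lambda Q$ and $a_i\to\partial_iQ$.

By (18) and (19), $L_+T_i$ is an element of $\mathcal Z$ of size $O(\epsilon^4)$. Since $\langle Z_j,\zeta\rangle\to0$, (6) gives

$$\langle T_i,v\rangle=-\tfrac12\langle L_+T_i,\zeta\rangle=o(\epsilon^4).$$

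Using $L_+v=-2v^3$, we obtain

$$L_+a_i=L_+T_i+o(\epsilon^4),\qquad L_+a_0=-2v+\frac{2\delta}{|v|_\epsilon^2}v^3.$$

Thus $|\Pi L_+a_j|_\epsilon=O(\epsilon^4)$ for $j=0,1,2$. Since $(Q^3,\Lambda Q)=A_0$ and $(Q^3,\partial_iQ)=0$, equations (19) and (22) give

$$\epsilon^{-4}\langle L_+a_i,a_j\rangle\to\operatorname{diag}\Big(\frac{D_4\Gamma}{12},-\frac{D_2h_1}8,-\frac{D_2h_2}8\Big). \tag{23}$$

By Lemma 2, $L_-$ is uniformly coercive on $v^\perp$. The identities for $L_0$ then show that

$$L_-^{-1}a_0\to-\tfrac14(\rho^2-A_2/A_0)Q,\qquad L_-^{-1}a_i\to-\tfrac12y_iQ.$$

Consequently

$$\langle L_-^{-1}a_i,a_j\rangle\to\tfrac14\operatorname{diag}(A_2,A_0,A_0). \tag{24}$$

Let $\mathcal E=\operatorname{span}(a_0,a_1,a_2)$. Let $\mathcal E'$ be its orthogonal complement in $v^\perp$ for the product $\langle L_-^{-1}\cdot,\cdot\rangle$. Elements of $\mathcal E'$ are orthogonal to $v$ and to each $L_-^{-1}a_j$, so $L_+$ is uniformly coercive on $\mathcal E'$ by Lemma 2. For $a\in\mathcal E$ and $w\in\mathcal E'$,

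$$2|\langle L_+a,w\rangle|\le C\epsilon^8\langle L_-^{-1}a,a\rangle+\tfrac12\langle L_+w,w\rangle.$$

The min–max principle now gives $\lambda_4\ge c$. It also shows that $\lambda_1,\lambda_2,\lambda_3$ differ by $O(\epsilon^8)$ from the three critical values of (5) on $\mathcal E$. Formulas (23) and (24), with $\nu^2=-\lambda/(4\epsilon^4)$, prove Theorem 1(c). ∎

### F. Classification

Let $v_m$ be positive solutions with $\epsilon_m\to0$. Assume that they are all spectrally stable, so that $n\le1$ by Lemma 1, or that they all have $P\le\frac32P_c$. It suffices to show that a subsequence lies on the branches above. We use the rescaling method of [21].

The maximum principle gives $\max v_m\ge1$. These maxima are bounded. Otherwise, rescaling at a maximum would produce a solution of $-\Delta U=U^3$ on $\mathbb R^2$ with $0\le U\le U(0)=1$. This is impossible, since nonnegative superharmonic functions on the plane are constant.

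Now rescale by $\epsilon_m$ around any points at which $v_m$ is bounded away from zero. A subsequence converges in $C^2_{\rm loc}$ to a bounded positive solution of $-\Delta U+U=U^3$. For a cutoff $\varphi$,

$$\int\big(|\nabla(U\varphi)|^2+(1-3U^2)U^2\varphi^2\big)=\int U^2|\nabla\varphi|^2-2\int U^4\varphi^2.$$

Logarithmic cutoffs make the right-hand side negative. So each such limit contributes a compactly supported negative direction for $L_+$. Under the power bound, each limit lies in $L^2$ and has bounded gradient. It therefore decays, is a translate of $Q$, and contributes power $P_c$.

In either case, there cannot be two such sequences of points whose distance divided by $\epsilon_m$ tends to infinity. Let $x_m$ be a maximum point. It follows that, for each $\eta>0$, there is $\rho_\eta$ such that $v_m<\eta$ outside $B(x_m,\rho_\eta\epsilon_m)$ for all large $m$. The limit around $x_m$ thus decays and equals $Q$.

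Let $\varphi$ vanish on $B(x_m,s\epsilon_m)$ and equal one outside $B(x_m,(s+1)\epsilon_m)$. For large $s$ we have $v_m^2\le\frac12$ on its support. Testing (2) with $\varphi^2v_m$ gives

$$\limsup_m\|\varphi v_m\|^2\le2\limsup_m\int v_m^2|\nabla\varphi|^2dS\le C\int_{|y|>s}Q^2dy.$$

Hence $\|v_m-[Q]_{\epsilon_m,x_m}\|\to0$.

Choose $\xi_m$ to minimize $|v_m-[Q]_{\epsilon_m,\xi}|_{\epsilon_m}$ over $\xi\in M$. Then $\operatorname{dist}(\xi_m,x_m)=o(\epsilon_m)$, so $v_m$ is also close to $[Q]_{\epsilon_m,\xi_m}$ in $\|\cdot\|$. Minimality gives the orthogonality condition in (15). By uniqueness, $v_m=V_{\epsilon_m,\xi_m}$, and $\xi_m$ is a critical point of $\widehat F$.

A subsequence of $\xi_m$ converges to a critical point of $K$. The local uniqueness in part D completes the proof of Theorem 1(d), and hence of Theorem 3. ∎

### G. Thin tori

Scale lengths so that $r=1$ and $\ell=2\pi/\epsilon$. Consider the metrics

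$$d\theta^2+(1+\alpha\cos\theta)^2dx^2,\qquad x\in\mathbb R/\beta\mathbb Z,$$

with independent parameters $|\alpha|\le\frac12$ and $\beta\ge4\pi$. The ring torus corresponds to $\beta=2\pi/\alpha$. Parts B and C apply uniformly to this family, including derivatives in $\alpha$.

Let $F^0(\ell)$ be the reduced action of the flat torus $\alpha=0$, with the same $\beta$. By translation invariance it does not depend on $\xi$. Integrating the expansion of $\partial_\alpha F$ from $0$ to $\alpha$ gives

$$F=F^0(\ell)-\frac{D_2}8K\epsilon^2-\frac{D_4}{96}(\Delta K+\kappa K^2)\epsilon^4+\alpha\epsilon^6\mathcal R. \tag{25}$$

The derivatives of $\mathcal R$ in $(\epsilon^2,\theta)$ are uniformly bounded.

The function $F$ is independent of $x$ and even in $\theta$, so $\theta=0$ is critical. For $\alpha>0$ and $\epsilon$ below a universal bound,

$$\partial_\theta^2F\big|_{\theta=0}=\frac{D_2\,\alpha}{8(1+\alpha)^2}\epsilon^2+O(\alpha\epsilon^4)>0.$$

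This extends the outer branch to $\ell\ge\ell_0$. By (20), it has $n=1$, and $\ker L_+$ is generated by rotation. By Lemma 1, only the sign of $\delta$ remains to be found.

**The flat contribution.** The quantity $F^0$ measures the interaction of the wave with its periodic images. The overlap computation below parallels that of Chen [22] for the square torus.

In rescaled coordinates the period lattice contains $\pm(\ell,0)$, and its other nonzero points have length at least $2\ell$. Let $U=\sum_zQ(\cdot-z)$, summed over the lattice. Then $U-[Q]$ is small and even, so it is orthogonal to $\mathcal Z$.

Each term of $\mathcal N(U)$ is a product of three translates whose centers $z_i$ are not all equal. The distances from $y$ to these centers sum to at least $\ell$. The product is therefore at most $Ce^{-3\ell/4}\prod_ie^{-|y-z_i|/4}$. Summing gives $|\mathcal N(U)|_\epsilon=O(e^{-3\ell/4})$. The inverse bound for (15) yields $\|V-U\|=O(e^{-3\ell/4})$, and so

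$$F^0=J(U)+O(e^{-3\ell/2}).$$

Unfolding the period cell gives $J(U)=\frac12(Q^3,U)-\frac14(Q,U^3)$. In the quartic term, if no three of the four centers coincide, they split into two pairs of distinct points. The distances then sum to at least $2\ell$, and these terms total $O(e^{-3\ell/2})$. With $W=Q*Q^3$, the remaining terms give

$$F^0=P_c-\tfrac12\sum_{z\ne0}W(|z|)+O(e^{-3\ell/2})=P_c-W(\ell)+O(e^{-3\ell/2}).$$

Let $\mathsf K_0,\mathsf I_0$ be the modified Bessel functions. Then $W=(2\pi)^{-1}\mathsf K_0*f$, where $f=Q^3*Q^3$ is positive, radial and $O(e^{-5\rho/2})$. The radial Green's formula gives

$$W(\ell)=\mathsf K_0(\ell)\int_0^\ell\mathsf I_0f\rho\,d\rho+\mathsf I_0(\ell)\int_\ell^\infty\mathsf K_0f\rho\,d\rho=c_0\mathsf K_0(\ell)+O(e^{-2\ell}),$$

with $c_0>0$. Thus $\mathcal R_0=F^0-P_c+c_0\mathsf K_0$ is $O(e^{-3\ell/2})$, uniformly in $\beta$.

Every derivative of $\mathcal R_0$ grows at most polynomially in $\ell$. On unit intervals we use the interpolation inequality

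$$\|\mathcal R_0^{(i)}\|_\infty\le C\|\mathcal R_0\|_\infty^{1-i/m}\|\mathcal R_0\|_{C^m}^{i/m}$$

with $m$ large. It shows that the first three derivatives of $\mathcal R_0$ are $O(e^{-4\ell/3})$.

**The change of sign.** By (21), $\delta=(\frac32\ell\partial_\ell+\frac12\ell^2\partial_\ell^2)j$. At $\theta=0$,

$$\Gamma=\frac{\alpha(1-\kappa\alpha)}{(1+\alpha)^2},$$

which is comparable to $\alpha$. Equation (25) and the asymptotics of $\mathsf K_0$ give

$$\delta=C_1\Gamma\ell^{-4}(1+\eta_1)-C_2\ell^{3/2}e^{-\ell}(1+\eta_2).$$

Here $C_1,C_2>0$ are universal, and $\eta_i$ and $\partial_\ell\eta_i$ are $O(1/\ell)$ uniformly in $\alpha$. Hence, for large $\ell$, $\delta$ has the sign of

$$\ell-\frac{11}2\log\ell+\log\frac{C_1\Gamma}{C_2}+\log\frac{1+\eta_1}{1+\eta_2}. \tag{26}$$

After enlarging the universal constant $\ell_0$, this expression is strictly increasing for $\ell\ge\ell_0$, and it tends to $+\infty$. It is negative at $\ell_0$ when $\alpha$ is small. It therefore has exactly one zero $\ell_*$, which satisfies

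$$\ell_*-\tfrac{11}2\log\ell_*=\log(1/\alpha)+O(1).$$

Lemma 1 now proves Theorem 4. ∎

## IV. Conclusions and Outlook

The stability of a narrow wave on a curved surface is decided by two conditions. Its position is stable at a nondegenerate maximum of $K$. Its width is stable when $-\Delta K>\kappa K^2$. On the outer equator of a ring torus, $-\Delta K/K^2=R/r>1$, so the bound $\kappa<4/9$ gives stability for every aspect ratio.

The lower bound $\kappa>0$ shows that positive curvature alone does not suffice. On the round sphere, Theorem 1 with $G=SO(3)$ implies that no positive wave is stable at high frequency.

Theorem 4 shows how an observed instability of the outer branch can coexist with its eventual stability. On a thin torus, the interaction of the wave with itself around the meridian destabilizes it over a finite window. Beyond that window, curvature takes over. The stabilizing correction to the power is only of order $\mu^{-2}$, so it may be hard to resolve numerically.

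Our thresholds $\mu_0$, $\ell_0$ and $\alpha_0$ are not explicit. The results therefore refute the general high-frequency conclusion of [1], but do not decide the individual examples computed there at moderate frequency. We have also left open the borderline cases $\Gamma=0$ and $\ell=\ell_*$, and the stability of sign-changing or vortical waves. A natural next step is to follow the outer branch rigorously over its whole frequency range, and to determine for which aspect ratios it has an unstable window.
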